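\documentclass[aps,prb,onecolumn,eqsecnum,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathcal D}

\begin{document}
\title{Exact stationary correlation functions after the N\'eel quench\\
in the spin-1/2 Heisenberg XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quenches from the N\'eel and dimer states in the spin-1/2 XXZ chain. In the generalized Gibbs ensemble that includes the quasi-local charges, short-range correlators are governed by a system of linear integral equations, one for each type of string. We solve this system. For the N\'eel state and $\Delta=\cos(\pi/p)$ the solution is elementary; at $\Delta=1/2$ it gives $\langle\sigma^z_1\sigma^z_2\rangle=-1/4$. For both states and every $\Delta>1$ it is the limit of an explicit, exponentially convergent sequence of rational functions.
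\end{abstract}
\maketitle

\section{Introduction}

After a quantum quench in an integrable model, local observables are expected to relax to a generalized Gibbs ensemble (GGE)~\cite{Rigol}. For the XXZ chain, Fagotti and Essler~\cite{FE} constructed the GGE of the strictly local charges, see also Refs.~[\onlinecite{P13,FCEC}]. For the N\'eel quench they obtained analytic expressions for short-range correlators at the lowest order of an expansion valid for large anisotropy $\Delta$.

It was then found that the local charges are not sufficient~\cite{Wouters,Pozsgay14}, and that quasi-local ones have to be added~\cite{complete}. The root densities of this complete GGE are known exactly for the N\'eel and dimer states~\cite{Brockmann,MPTW,IQDB,DCD}. Correlation functions require a further step: one has to solve the linear integral equations of Mesty\'an and Pozsgay~\cite{MP}, of which there are infinitely many when $\Delta>1$. These have been treated numerically, or to finite order in $1/\Delta$, with the result~\cite{Wouters,Brockmann}
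\be\label{series}
\langle\sigma^z_1\sigma^z_2\rangle_{\text{N\'eel}}=-1+\frac{2}{\Delta^2}-\frac{7}{2\Delta^4}+\frac{77}{16\Delta^6}+\dots
\ee
We are not aware of a closed form for this correlator at any interacting anisotropic point.

Here we solve the integral equations without assuming that the quench is small. There are four steps:
\begin{enumerate}
\item Turn the integral equations into functional relations.
\item Solve the functional relations by linearizing the fusion hierarchy.
\item Remove the poles of this solution from the physical strip. This is a problem of finite linear algebra.
\item Show that the result is exact for $\Delta=\cos(\pi/p)$, and that it converges for $\Delta>1$.
\end{enumerate}
The outcome is Eqs.~\eqref{omegaN} and \eqref{WN}.

We use the same physical input as the works just cited. The stationary state is assumed to be described by the string densities of the complete GGE, and its correlators by the prescription of Ref.~[\onlinecite{MP}]. For nearest neighbours that prescription follows from the Hellmann--Feynman theorem and the string hypothesis. For longer distances it was proposed as a conjecture and tested against real-time simulations~\cite{Pozsgay14}; a finite-volume version is given in Ref.~[\onlinecite{P17}]. We make no further assumptions.

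\section{Root densities in the stationary state}\label{s:roots}

The post-quench Hamiltonian is
\be
H=\frac14\sum_{\ell}\bigl[\sigma^x_\ell\sigma^x_{\ell+1}+\sigma^y_\ell\sigma^y_{\ell+1}+\Delta(\sigma^z_\ell\sigma^z_{\ell+1}-1)\bigr],\qquad\Delta=\cosh\eta .
\ee
In the \emph{gapped} regime, $\eta>0$, we consider the N\'eel state $|\!\uparrow\downarrow\uparrow\downarrow\cdots\rangle$ and the dimer state, which is a product of nearest-neighbour singlets. In the \emph{critical} regime we take $\eta=i\pi/p$ with an integer $p\ge3$ and consider the N\'eel state. We write
\be
f^{[k]}(u)=f(u+k\eta/2),\qquad f^\pm=f^{[\pm1]} .
\ee
String centres lie on the line $\Gamma=i\eta\mathbb R$. The physical strip is $\mathcal P=\{u:|\re(u/\eta)|\le1/2\}$.

\subsection{Hole fractions}

Let $Y_n$ be the ratio of the hole and particle densities of $n$-strings, and let $\theta_n=Y_n/(1+Y_n)$. For each initial state these are generated by one odd, $i\pi$-periodic function,
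\be
w_{\text{N\'eel}}(u)=\coth(u+\tfrac\eta2)+\coth(u-\tfrac\eta2),\qquad w_{\rm dimer}(u)=\tanh u .
\ee
Define $\tau_n=\sum_{j=0}^nw^{[n-2j]}$ and $\tau_{-1}=0$. For any function $w$ these sums obey the fusion relations
\be\label{fusion}
\tau_n^\pm=\tau_{n-1}+w^{[\pm(n+1)]},\qquad
\tau_n^+\tau_n^-=\tau_{n-1}\tau_{n+1}+w^{[n+1]}w^{[-n-1]} .
\ee
In this notation the gapped solutions of Refs.~[\onlinecite{Brockmann,MPTW,IQDB}] read
\be\label{theta}
Y_n=\frac{\tau_{n-1}\tau_{n+1}}{w^{[n+1]}w^{[-n-1]}},\qquad\theta_n=\frac{\tau_{n-1}\tau_{n+1}}{\tau_n^+\tau_n^-},\qquad n\ge1 .
\ee
In the critical regime there are strings of lengths $1,\dots,p-1$ and a 1-string of negative parity, which we label $\bar1$~\cite{Takahashi}. The string-charge relations~\cite{IQDB,DCD} give \eqref{theta} for $n\le p-2$, and
\be\label{thetalast}
Y_{p-1}=\frac1{Y_{\bar1}}=\frac{\tau_{p-2}}{w^{[p]}},\qquad\theta_{p-1}=\frac{\tau_{p-2}}{\tau_{p-1}^\pm} .
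\ee
We confirm this identification at the end of Section~\ref{s:crit}. In all cases $0\le\theta_n\le1$ on $\Gamma$.

\subsection{Zeros of $\tau_n$}\label{s:zeros}

Let $z\in\{0,i\pi/2\}$ in the gapped regime and $z=0$ in the critical one. We call a pair $a=(n,z)$ \emph{admissible} if $w$ has no pole on the lattice $z+\eta(\mathbb Z+n/2)$. The admissible pairs are
\be\label{adm}
\begin{array}{ll}
\text{N\'eel, gapped:}&(n,0)\text{ with $n$ even, and all }(n,i\pi/2);\\
\text{dimer, gapped:}&\text{all }(n,0),\text{ and }(n,i\pi/2)\text{ with $n$ odd};\\
\text{N\'eel, critical:}&(n,0)\text{ with $n$ even},\ n\le p-1 .
\end{array}
\ee
Modulo $i\pi$, the zeros of $\tau_n$ in $\mathcal P$ are simple and lie at the points $z$ for which $(n,z)$ is admissible. There is one exception: for even $p$, $\tau_{p-1}$ has simple zeros at $\pm\eta/2$.

To see this, note that $\tau_n$ is a positive combination of shifted hyperbolic cotangents, and that
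\be\label{coth}
\coth(x+iy)=\frac{\sinh2x-i\sin2y}{\cosh2x-\cos2y} .
\ee
Hence all zeros lie on the lines $z+\eta\mathbb R$. On these lines $\eta\tau_n(z+\eta t)$ is real, odd in $t$, and has a nonvanishing derivative between its poles. It has no pole for $0<t<1/2$. If $(n,z)$ is admissible, it therefore vanishes at $t=0$ and nowhere else in $[0,1/2]$. Otherwise it decreases from $+\infty$ to $\eta\, w^{[n+1]}(z)$. This value is positive, except for $n=p-1$ in the critical regime, where it is zero.

In the gapped regime \eqref{coth} has two further consequences. First, $\tau_n$ is purely imaginary on $\Gamma$, and $\im\tau_n$ has the same sign as every $\im w^{[k]}$. Thus
\be\label{sign}
\re\bigl(w^{[k]}/\tau_n\bigr)\ge0\quad\text{on }\Gamma .
\ee
Second, on the interval $J=i[\pi/8,3\pi/8]$ we have
\be\label{J}
|\tau_{n-1}|\le C,\qquad|w^{[\pm(n+1)]}|\ge1/C,\qquad n\ge1 .
\ee
Here and below $C$ denotes constants that depend only on $\eta$.

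\section{Linear integral equations for correlation functions}\label{s:lin}

Spin-flip invariant short-range correlators are polynomials in the derivatives at the origin of two functions $\omega(\mu,\nu)$ and $W(\mu,\nu)$~\cite{Boos,Trippe}. In the notation of Ref.~[\onlinecite{FE}], $W=\omega'/\eta$. We treat the two functions together by means of a parameter $\alpha$, \emph{working throughout to first order in $\alpha$}. Let
\be
\psi(u)=e^{\alpha u}\coth u,\qquad A_n=\psi^{[n]}-\psi^{[-n]},\qquad
T_{nm}=\sum_{j=1}^{\min(n,m)}\bigl(A_{|n-m|+2j-2}+A_{|n-m|+2j}\bigr).
\ee
We set $(f*g)(u)=\int_\Gamma\frac{dv}{2\pi i}f(u-v)g(v)$, with $\Gamma$ oriented along $i\eta$. In the gapped regime the integral covers one period, and the unknowns are $i\pi$-periodic up to a factor $e^{\alpha u}$. The equations of Ref.~[\onlinecite{MP}] are the terms of order $\alpha^0$ and $\alpha^1$ in
\begin{gather}
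(1+Y_n)\rho_n(u)=A_n(u-\nu)-\sum_m(T_{nm}*\rho_m)(u),\label{coupled}\\
e^{\alpha(\mu-\nu)}(\omega+\alpha\eta W)=\tfrac12A_2(\mu-\nu)-2\sum_n(A_n*\rho_n)(\mu).\label{omegadef}
\end{gather}
We take $\mu$ and $\nu$ in a small fixed disc around zero. At $\nu=\alpha=0$ the $\rho_n$ are proportional to the root densities.

Ref.~[\onlinecite{MP}] is written for $\Delta>1$. Its Hellmann--Feynman argument uses only the Bethe--Takahashi equations, and in the critical regime we apply the same prescription to the strings of that regime. The sums then include $\bar1$, and the left-hand side of \eqref{coupled} for $n=\bar1$ carries a minus sign~\cite{Takahashi}. If $\bar A_n$ denotes $A_n$ with $\coth$ replaced by $\tanh$, the additional kernels are
\be
A_{\bar1}=\bar A_1,\qquad T_{n\bar1}=T_{\bar1n}=\bar A_{n-1}+\bar A_{n+1},\qquad T_{\bar1\bar1}=A_2 .
\ee
The kernel $\bar A_p=i\pi\alpha\coth u$ is integrated as a principal value.

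\subsection{Decoupled form}

Let $d(u)=\pi/[\eta\cos(\pi u/\eta)]$. In the gapped regime we replace it by $\sum_me^{-i\pi\alpha m}d(u+i\pi m)$. In both regimes
\be
(d*g)(u)=\int_{-\infty}^\infty\frac{g(u-i\eta x)}{2\cosh\pi x}\,dx\quad(u\in\Gamma),\qquad d^++d^-=0 .
\ee
By Cauchy's theorem, $X=d*(X^++X^-)$ for every $X$ that is holomorphic and of polynomial growth on $\mathcal P$.

Put $X_0(u)=d(u-\nu)$ and $X_n=d*(Y_n\rho_n)$. In the gapped regime the usual decoupling~\cite{Takahashi,MP} turns \eqref{coupled} and \eqref{omegadef} into
\begin{gather}
X_n=d*\bigl[\theta_n(X_{n-1}+X_{n+1})\bigr],\qquad n\ge1,\label{X}\\
e^{\alpha(\mu-\nu)}(\omega+\alpha\eta W)=\tfrac12A_2(\mu-\nu)-2K(\mu-\nu)+2X_1(\mu),\qquad K=d*A_1 .\label{omegaX}
\end{gather}
In the critical regime we define instead $X_{p-1}=d*(Y_{p-1}\rho_{p-1}+\rho_{\bar1})$. Then \eqref{omegaX} holds, \eqref{X} holds for $n\le p-2$, and the system closes with
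\be\label{Xlast}
X_{p-1}=d*\Bigl[\theta_{p-1}\bigl(2X_{p-2}+\epsilon\,(X_{p-1}^+-X_{p-1}^-)\bigr)\Bigr],\qquad\epsilon=\frac{i\pi\alpha}{2}.
\ee

Since the term of order $\epsilon$ is not standard, we give the derivation. Let $\Lambda=p\kappa-\epsilon$. On the Fourier mode $e^{2\kappa u/\eta}$ the kernels act as the multipliers
\be
\hat d=\frac1{2\cosh\kappa},\qquad\hat A_n=\frac{\sinh(\Lambda-n\kappa)}{\sinh\Lambda}\ \ (0<n<2p),\qquad
\hat{\bar A}_n=\delta_{np}-\frac{\sinh n\kappa}{\sinh\Lambda}\ \ (0\le n\le p).
\ee
Their terms of order $\alpha$ have at most a principal-value pole at $\kappa=0$, so it suffices to compare multipliers at $\kappa\neq0$. For $n\le p-1$, Eq.~\eqref{coupled} becomes
\be\label{green}
\hat X_n\sinh\Lambda=\sinh(\Lambda-n\kappa)\hat X_0+\sinh(n\kappa)\hat\rho_{\bar1}
-\sum_{m=1}^{p-1}\frac{\sinh(\min(n,m)\kappa)\sinh(\Lambda-\max(n,m)\kappa)}{\sinh\kappa}\hat\rho_m .
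\ee
The case $n=1$ gives \eqref{omegaX}. We use \eqref{green} also to define $\hat X_p$. Then
\be\label{three}
\hat X_{n-1}+\hat X_{n+1}=2\cosh\kappa\,\hat X_n+\hat\rho_n,\qquad1\le n\le p-1,
\ee
which for $n\le p-2$ is \eqref{X}. Now let $f_n=(1+Y_n)\rho_n$ and
\be
Z\sinh\Lambda=\hat X_0-\sum_{m=1}^{p-1}\frac{\sinh m\kappa}{\sinh\kappa}\hat\rho_m-\cosh\Lambda\,\hat\rho_{\bar1}.
\ee
Eq.~\eqref{green} for $n=p-1,p$ and the equation for $\bar1$ take the form
\be
\hat X_n=\sinh(\Lambda-n\kappa)Z+\cosh(\Lambda-n\kappa)\hat\rho_{\bar1},\qquad
\hat f_{\bar1}=\sinh2\kappa\,Z+\cosh2\kappa\,\hat\rho_{\bar1}+\hat\rho_{p-1}.
\ee
Combining these with \eqref{three} at $n=p-1$ we find
\be
\hat f_{p-1}=\hat X_{p-2}-\epsilon Z,\qquad
\hat f_{\bar1}=\hat f_{p-1}+2\epsilon\cosh\kappa\,(\cosh\kappa\,Z+\sinh\kappa\,\hat\rho_{\bar1}).
\ee
Their sum is $2\hat X_{p-2}+2\epsilon\sinh\kappa\,\hat X_{p-1}$. Finally $Y_{p-1}\rho_{p-1}+\rho_{\bar1}=\theta_{p-1}(f_{p-1}+f_{\bar1})$ by \eqref{thetalast}, and \eqref{Xlast} follows.

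\subsection{Uniqueness}\label{s:unique}

The terms of order $\alpha^0$ and $\alpha^1$ obey the same linear equations with different sources. It is therefore enough to consider the operator at $\alpha=0$.

In the critical regime let $v_n=\sin\frac{\pi n}{2p-2}$. The kernel $d$ is positive with mass $1/2$, and $0\le\theta_n\le1$. Hence the right-hand sides of \eqref{X} and \eqref{Xlast} contract the norm $\max_n\|X_n\|_\infty/v_n$ by the factor $\cos\frac\pi{2p-2}$. They remain a contraction if the norm contains a weight $e^{-\delta|u|}$ with small $\delta>0$. There is thus exactly one solution of polynomial growth.

In the gapped regime \eqref{J} bounds $Y_n$ on $J$ uniformly in $n$. It follows that $d*\theta_n\le(1-\delta)/2$ for some $\delta>0$. Choose $t\in(0,1)$ with $(1-\delta)(t+t^{-1})<2$. Then \eqref{X} is a contraction both in $\sup_n\|X_n\|_\infty$ and in
\be\label{norm}
\sup_n\,t^n\|X_n\|_\infty .
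\ee
It has a bounded solution, and no other solution of polynomial growth in $n$.

\section{Eliminating the integral equations}\label{s:elim}

We fix $N\ge1$, with $N=p-1$ in the critical regime. Indices $a=(n,z)$ and $a'=(n',z')$ run over the admissible pairs \eqref{adm} with $1\le n,n'\le N$. We may assume $\nu\ne0$, since the final results are holomorphic in $\nu$.

\subsection{Linearized fusion relations}

Under a variation $\delta w=wr$, with $r$ any meromorphic function, $\log\tau_n$ changes by
\be
\xi_n=\frac1{\tau_n}\sum_{j=0}^n(wr)^{[n-2j]} .
\ee
Suppose that two functions $q_+$ and $q_-$ both satisfy $q_\pm^{[1]}+q_\pm^{[-1]}=r$, and set
\be\label{Xdef}
X_n=\xi_n-q_+^{[n+1]}-q_-^{[-n-1]} .
\ee
With $s=r^{[n+1]}+r^{[-n-1]}$ we have $X_n^++X_n^-=\xi_n^++\xi_n^--s$ and $X_{n-1}+X_{n+1}=\xi_{n-1}+\xi_{n+1}-s$. The variation of the second relation in \eqref{fusion} is therefore
\be\label{func}
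X_n^++X_n^-=\frac{\tau_{n-1}\tau_{n+1}}{\tau_n^+\tau_n^-}\,(X_{n-1}+X_{n+1}).
\ee
The variation of the first relation at $n=N$ is
\be\label{Gg}
\tau_N^\pm G_\pm=\tau_{N-1}\,g_\pm,\qquad G_\pm=\xi_N^\pm-r^{[\pm(N+1)]},\qquad g_\pm=\xi_{N-1}-r^{[\pm(N+1)]} .
\ee
In terms of $D=q_+^{[N]}-q_-^{[-N]}$,
\be\label{Gq}
G_\pm=X_N^\pm\mp D,\qquad g_+=X_{N-1}+q_-^{[-N]}-q_+^{[N+2]},\qquad g_-=X_{N-1}+q_+^{[N]}-q_-^{[-N-2]} .
\ee
Eq.~\eqref{func} implies \eqref{X} whenever $X_n$ is holomorphic on $\mathcal P$. We have to choose $r$ so that this is the case, and so that $X_0(u)=d(u-\nu)$.

\subsection{Choice of the variation}

We introduce
\be\label{phi}
\phi=\frac{w^+-w^-}{w^++w^-},\qquad\D g=\frac{1+\phi}2\,g^--\frac{1-\phi}2\,g^+ .
\ee
Explicitly,
\be
\phi_{\text{N\'eel}}(u)=\frac{\sinh\eta\cosh\eta\,\tanh u}{\sinh^2\eta-2\sinh^2u},\qquad\phi_{\rm dimer}(u)=\frac{\sinh\eta}{\sinh2u}.
\ee
Continue $K$ meromorphically by means of $K^++K^-=A_1$, and let $\chi_\pm=(K-d^\mp)/2$. By the residue theorem, $2\chi_\pm$ is the convolution of $d$ with $A_1$ along $\Gamma\pm\eta$. Hence $\chi_\pm$ is holomorphic for $0<\pm\re(u/\eta)<p$, where $p=\infty$ in the gapped regime. Our ansatz is
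\be\label{ansatz}
q_\pm(u)=\chi_\pm(u-\nu)+\frac{\phi(\nu)}2\psi(u-\nu)+q(u),\qquad
q(u)=\sum_ab_a\sum_{j=1}^n\psi^{[n+1-2j]}(u-z).
\ee
Thus $q$ has one $n$-string of poles, centred at $z$ and of strength $b_a$, for each admissible pair. The resulting variation is
\be\label{r}
r(u)=\D_\nu\,\psi(u-\nu)+q^+(u)+q^-(u),
\ee
where $\D_\nu$ acts on the variable $\nu$. Since $\chi_+^{[1]}+\chi_-^{[-1]}=A_1/2-d$, we have $X_0(u)=d(u-\nu)$ for any choice of the $b_a$.

\subsection{Cancellation of poles}\label{s:poles}

We now examine $X_n$ on $\mathcal P$ for $1\le n\le N$. By \eqref{phi}, the residues of $wr$ at $\nu\pm\eta/2$ are opposite. They cancel in $\xi_n$ except at $u=\nu\pm(n+1)\eta/2$, which is outside $\mathcal P$. By Section~\ref{s:zeros}, the only remaining candidates for poles are the points $u_0=z$ and $u_0=z\pm\eta/2$. At such a point $\xi_n$ involves the values of $w$ and $r$ on one of the lattices $z+\eta\mathbb Z$ and $z+\eta(\mathbb Z+\frac12)$.

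Suppose first that this lattice contains a pole of $w$. Then $\tau_n$ has a simple pole at $u_0$. Because only admissible pairs enter \eqref{ansatz}, the relevant values of $r$ and $q_\pm$ are finite. Hence $X_n$ is regular at $u_0$.

Suppose next that the lattice contains no pole of $w$. Let $\beta_l$ be the residue of $q$ at $z+l\eta$. Then $\beta_l=\beta_{-l}$, and $r$ has the residue $s_l=\beta_{l-1/2}+\beta_{l+1/2}$ at $z+l\eta$. The numbers $w_l=w(z+l\eta)$ are odd in $l$.

At $u_0=z+\eta/2$ the residue of $\tau_nX_n$ is
\be
\sum_{l=-(n-1)/2}^{(n+1)/2}w_l\,\bigl(s_l-s_{(n+1)/2}\bigr)=0 ,
\ee
because the terms $\pm l$ cancel and the last one vanishes. As $\tau_n(u_0)\ne0$, $X_n$ is regular. The point $z-\eta/2$ is treated in the same way.

At $u_0=z$ the residue of $\tau_nX_n$ again vanishes by symmetry. But now $\tau_n$ has a simple zero, so the value $E_n$ of $\tau_nX_n$ must vanish as well. If $r_l$ is the constant term of the Laurent series of $r$ at $z+l\eta$, then
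\be
E_n=\sum_{l=-n/2}^{n/2}\Bigl[w_l\,r_l+w'(z+l\eta)\bigl(s_l-2\beta_{(n+1)/2}\bigr)\Bigr],\qquad E_0=E_{-1}=0 .
\ee
Using $\beta_{(n-1)/2}-\beta_{(n+1)/2}=b_a$ we obtain
\be\label{V}
E_n-E_{n-2}=w_{n/2}\bigl(r_{n/2}-r_{-n/2}+V_ab_a\bigr),\qquad
V_a=\frac{\tau_n'(z)+\tau_{n-2}'(z)}{w(z+n\eta/2)} .
\ee
From \eqref{r},
\be
r_{n/2}-r_{-n/2}=\D_\nu A_n(z-\nu)+\sum_{a'}T_{nn'}(z-z')\,b_{a'} .
\ee
To first order in $\alpha$, $T_{nn'}(z-z')$ depends on $\alpha$ only through a factor $e^{\alpha(z-z')}$. We define the symmetric matrix
\be\label{M}
M_{aa'}=V_a\,\delta_{aa'}+T_{nn'}(z-z')\big|_{\alpha=0}.
\ee
All $E_n$ with $n\le N$ then vanish if
\be\label{lin}
\sum_{a'}e^{\alpha(z-z')}M_{aa'}\,b_{a'}=-\D_\nu A_n(z-\nu).
\ee

It remains to check the exceptional zeros of $\tau_{p-1}$ for even $p$. We have $\tau_{p-1}^\pm\xi_{p-1}^\pm=\tau_{p-2}\xi_{p-2}+w^{[p]}r^{[\pm p]}$. At $u=0$ both $\tau_{p-2}$ and $w^{[p]}$ vanish. The functions $\xi_{p-2}$ and $r^{[\pm p]}$ are regular there, because $X_{p-2}$ is regular and the longest string in $q$ has length $p-2$. So no pole arises.

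We conclude that \eqref{lin} makes $X_1,\dots,X_N$ holomorphic on $\mathcal P$. They grow at most linearly.

\subsection{Expressions for $\omega$ and $W$}

We insert $X_1$ into \eqref{omegaX}. Since $\chi_+^{[2]}+\chi_-^{[-2]}=A_2/2-K$, the transcendental function $K$ drops out. With $2\xi_1=(1+\phi)r^++(1-\phi)r^-$, the right-hand side of \eqref{omegaX} becomes
\be\label{step}
\frac{\phi(\mu)}2(A_1^+-A_1^-)(\mu-\nu)+\phi(\nu)\,\D_\mu A_1(\mu-\nu)+2\sum_ab_a\,\D_\mu A_n(\mu-z).
\ee
For $a=(n,z)$ let $c(u)=\coth(u-z)$ and
\begin{align}
B_a&=\frac{1+\phi}2\bigl[c^{[n-1]}-c^{[-n-1]}\bigr]-\frac{1-\phi}2\bigl[c^{[n+1]}-c^{[1-n]}\bigr],\\
\tilde B_a&=\frac{1+\phi}2\bigl[(n-1)c^{[n-1]}+(n+1)c^{[-n-1]}\bigr]-\frac{1-\phi}2\bigl[(n+1)c^{[n+1]}+(n-1)c^{[1-n]}\bigr].
\end{align}
The function $B_a$ is odd and $\tilde B_a$ is even. They are defined so that
\be
\D_\mu A_n(\mu-z)=e^{\alpha(\mu-z)}\bigl(B_a+\tfrac{\alpha\eta}2\tilde B_a\bigr)(\mu),\qquad
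\D_\nu A_n(z-\nu)=e^{\alpha(z-\nu)}\bigl(B_a-\tfrac{\alpha\eta}2\tilde B_a\bigr)(\nu).
\ee
We show below that $M$ is invertible. Solving \eqref{lin} and separating the two orders of $\alpha$ in \eqref{step} gives, with $x=\mu-\nu$,
\begin{align}
\omega_N(\mu,\nu)={}&\frac{\phi(\mu)\phi(\nu)}2\bigl[\coth(x+\eta)-\coth(x-\eta)\bigr]-2B(\mu)^TM^{-1}B(\nu)\nonumber\\
&+\frac{\phi(\mu)-\phi(\nu)}2\bigl[\coth(x+\eta)+\coth(x-\eta)-2\coth x\bigr],\label{omegaN}\\
W_N(\mu,\nu)={}&\frac{\phi(\mu)\phi(\nu)}2\bigl[\coth(x+\eta)+\coth(x-\eta)\bigr]+B(\mu)^TM^{-1}\tilde B(\nu)-\tilde B(\mu)^TM^{-1}B(\nu)\nonumber\\
&+\frac{\phi(\mu)-\phi(\nu)}2\bigl[\coth(x+\eta)-\coth(x-\eta)\bigr].\label{WN}
\end{align}
These are rational functions of $e^\mu$, $e^\nu$ and $e^\eta$. The next two sections relate them to $\omega$ and $W$.

\section{Exact solution in the critical regime}\label{s:crit}

For $N=p-1$ the functions \eqref{Xdef}, with $b$ obeying \eqref{lin}, satisfy \eqref{X} for $n\le p-2$. We now verify \eqref{Xlast}. By \eqref{thetalast}, \eqref{Gg} and \eqref{Gq},
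\be
X_{p-1}^++X_{p-1}^-=G_++G_-=\theta_{p-1}(g_++g_-).
\ee
Let $Q=q_-^{[-p]}$. The relation $\psi(u+i\pi)=e^{2\epsilon}\psi(u)$ and the integral representation of $\chi_\pm$ give $q_+^{[p]}=e^{2\epsilon}Q$. Hence
\be
g_++g_-=2X_{p-2}-2\epsilon\,(Q^+-Q^-).
\ee
The last term is needed only at $\alpha=0$. There $wr$ has period $p\eta$, so $\xi_{p-1}^+=\xi_{p-1}^-$ and $X_{p-1}^+-X_{p-1}^-=-2(Q^+-Q^-)$. This establishes \eqref{Xlast}.

To prove that $M$ is invertible, suppose that $Mb=0$. We repeat the construction at $\alpha=0$ with $q_\pm=q$. It produces a solution of \eqref{X} and \eqref{Xlast} with $X_0=0$, which vanishes by Section~\ref{s:unique}. In particular
\be\label{kernel}
X_1=\D F=0,\qquad F(u)=\sum_ab_aA_n(u-z).
\ee
This says that $F/w$ has period $\eta$. In the period strip $\mathcal P$ this ratio has at most one simple pole, at $u=0$, and it decays at both ends. The residue must then vanish, and $F=0$ by Liouville's theorem. The terms of $F$ have distinct poles, so $b=0$.

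By uniqueness we have obtained the following result. \emph{For the N\'eel quench at $\Delta=\cos(\pi/p)$, the matrix $M$ of size $\lfloor(p-1)/2\rfloor$ is invertible, and}
\be\label{critresult}
\omega=\omega_{p-1},\qquad W=W_{p-1}.
\ee

The solution also confirms the identification \eqref{thetalast}. At $\nu=\alpha=0$ we have $B_a(0)=0$, so $b=0$. Each $X_n^++X_n^-$ is then the same rational function of $e^u$ and $e^\eta$ as in the gapped regime. These combinations fix the generating functions of the charges with auxiliary spin $n/2$, which for a product state also have the same rational form in both regimes. The state \eqref{theta}, \eqref{thetalast} therefore carries the N\'eel values of all charges with $n\le p-1$. Together with $Y_{p-1}Y_{\bar1}=1$, these values determine the root densities~\cite{IQDB,DCD}.

\section{Convergence in the gapped regime}\label{s:gap}

For $\eta>0$ the construction solves the first $N-1$ equations \eqref{X}. The contraction property will give convergence once we know that $X_N$ does not grow exponentially with $N$. The matrix $M$ is in general indefinite, so we obtain this bound from an energy estimate.

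We remove the factor $e^{\alpha(u-\nu)}$ from all functions and use the $L^2$ norm over one period of $\Gamma$. Let $h_n=X_n^++X_n^-$ and $f_n=X_{n-1}+X_{n+1}$, and collect
\be
\mathbf h=(h_1,\dots,h_{N-1},G_+,G_-),\qquad\mathbf f=(f_1,\dots,f_{N-1},g_+,g_-).
\ee

\subsection{A closed system of equations}

Eqs.~\eqref{func} and \eqref{Gg} relate $\mathbf h$ and $\mathbf f$ pointwise:
\be\label{point}
h_n=\theta_nf_n,\qquad g_\pm-G_\pm=\frac{w^{[\pm(N+1)]}}{\tau_{N-1}}\,G_\pm .
\ee
A second relation holds for each Fourier mode $e^{2ku}$. Let $\kappa=(k+\alpha/2)\eta$ and $\lambda=2\cosh\kappa$. The poles of $q$ have $|\re u|\le(N-1)\eta/2$. Hence $q_+^{[N]}$ contains only modes with $k\le0$, and $q_-^{[-N]}$ only modes with $k\ge0$. The modes $k=0$ of $q_+$ and $q_-$ are opposite, because $\coth(\pm\infty)=\pm1$. From \eqref{Gq} the Fourier coefficients obey
\be\label{modes}
h_n=\lambda X_n,\qquad G_\pm=e^{\pm\kappa}X_N\mp D,\qquad g_\pm=X_{N-1}\mp\gamma_\pm D .
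\ee
Here $(\gamma_+,\gamma_-)$ equals $(e^{2\kappa},1)$ for $k<0$, $(1,e^{-2\kappa})$ for $k>0$, and $(e^\kappa,e^{-\kappa})$ for $k=0$. The first two relations express $X_1,\dots,X_N$ and $D$ through $\mathbf h$. It follows that
\be\label{closed}
\mathbf f=(\mathcal K_0+\alpha\mathcal K_1)\mathbf h+\mathbf x ,
\ee
where $\mathbf x$ is the contribution of $X_0$. The operators $\mathcal K_0$ and $\mathcal K_1$ are bounded uniformly in $N$.

\subsection{Energy estimate}

We claim that any square-integrable $\mathbf h$, $\mathbf f$ that obey \eqref{point} and $\mathbf f=\mathcal K_0\mathbf h+\mathbf x$, with an arbitrary source $\mathbf x$, satisfy
\be\label{apriori}
\|\mathbf h\|\le CN^2\|\mathbf x\| .
\ee
By \eqref{sign} and \eqref{point} we have $\re\langle\mathbf h,\mathbf f-\mathbf h\rangle\ge0$. Therefore
\be\label{upper}
\mathcal E:=\re\langle\mathbf h,(1-\mathcal K_0)\mathbf h\rangle\le\|\mathbf h\|\,\|\mathbf x\| .
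\ee
We evaluate $\mathcal E=\sum_k\mathcal E_k$ from \eqref{modes} with $\alpha=0$ and $X_0=0$. Writing $y=e^{-|k|\eta}$,
\begin{align}
\mathcal E_k={}&\lambda\sum_{n=1}^N|X_n-X_{n-1}|^2+\lambda(\lambda-2)\sum_{n=1}^{N-1}|X_n|^2+(\lambda-2)(\lambda+1)|X_N|^2\nonumber\\
&+(1-y^2)\bigl[|D|^2-2\sinh\kappa\,\re(X_N^*D)\bigr].
\end{align}
Since $|2\sinh\kappa\,X_ND|\le\frac12|D|^2+\frac12(\lambda^2-4)|X_N|^2$, this gives
\be
\mathcal E_k\ge\lambda\sum_{n=1}^N|X_n-X_{n-1}|^2+\frac{\lambda(\lambda-2)}2\sum_{n=1}^N|X_n|^2+\frac{1-y^2}2|D|^2 .
\ee
For $k\neq0$ the right-hand side is at least $|\mathbf h_k|^2/C$. For $k=0$ it is at least $N^{-2}\sum_n|X_n|^2$. Only the zero mode $D_0$ of $D$ is not yet controlled. We write $\mathbf h=\mathbf h'+D_0\mathbf e$ with $\mathbf e=(0,\dots,0,-1,1)$, so that
\be\label{lower}
\|\mathbf h'\|^2\le CN^2\mathcal E .
\ee
Because $\mathcal K_0\mathbf e=\mathbf e$, we have $\mathbf f-\mathbf h=(\mathcal K_0-1)\mathbf h'+\mathbf x$. On the interval $J$, Eqs.~\eqref{J} and \eqref{point} give $|G_+|\le C|g_+-G_+|$. Integrating over $J$ yields $|D_0|\le C(\|\mathbf h'\|+\|\mathbf x\|)$. Together with \eqref{upper} and \eqref{lower} this gives $\|\mathbf h\|^2\le CN^2\|\mathbf h\|\|\mathbf x\|+C\|\mathbf x\|^2$, and \eqref{apriori} follows.

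\subsection{Invertibility and error bound}

Suppose that $Mb=0$. The construction with $\alpha=0$ and $q_\pm=q$ has $\mathbf x=0$, so $\mathbf h=0$ and \eqref{kernel} holds. The $\eta$-periodic function $F/w$ tends to zero as $\re u\to\infty$. Hence $F=0$ and $b=0$, so $M$ is invertible.

Now apply \eqref{apriori} successively to the two orders of $\alpha$ in \eqref{closed}. This gives $\|\mathbf h\|\le CN^4$ for both. Since $X_N=d*(G_++G_-)$, we also have $\|X_N\|_\infty\le CN^4$.

The difference between \eqref{Xdef} and the bounded solution of the infinite system obeys \eqref{X} for $n<N$. It vanishes at $n=0$ and is $O(N^4)$ at $n=N$. In the norm \eqref{norm} this boundary value is a source of size $O(N^4t^N)$, so the difference is $O(N^4t^N)$ in that norm. Eq.~\eqref{X} with $n=1$ extends the bound on $X_1$ from $\Gamma$ to the disc containing $\mu$. All estimates are uniform in $\nu$, so the singularity at $\nu=0$ is removable.

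We have thus shown the following. \emph{For the N\'eel and dimer quenches and every $\Delta>1$, the matrix $M$ is invertible for all $N$, and there is a $t<1$ such that}
\be\label{gapresult}
|\omega-\omega_N|+|W-W_N|\le CN^4t^N
\ee
\emph{uniformly near $\mu=\nu=0$.} By Cauchy's formula every derivative at the origin converges at the same rate.

\section{Correlation functions}\label{s:corr}

Since $B_a$ is odd, the matrix $M$ drops out of $\omega_N(\mu,\nu)+\omega_N(\mu,-\nu)$. The even part of $\omega$ is therefore given exactly by the elementary terms of \eqref{omegaN}, also for $\Delta>1$. For the N\'eel state the case $\nu=0$ reads
\be
\omega(\mu,0)=-\frac{\sinh^3\eta\cosh\eta}{(\sinh^2\eta-2\sinh^2\mu)(\sinh^2\eta-\sinh^2\mu)} ,
\ee
which is equivalent to the generating function of the local charges found in Ref.~[\onlinecite{FE}].

Let $\omega_{jk}=\partial_\mu^j\partial_\nu^k\omega|_{\mu=\nu=0}$, and likewise for $W$. The factorized formulas~\cite{Boos,Trippe} are
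\begin{align}
\langle\sigma^z_1\sigma^z_2\rangle&=\coth\eta\,\omega_{00}+W_{10},\qquad
\langle\sigma^x_1\sigma^x_2\rangle=-\frac{\omega_{00}}{2\sinh\eta}-\frac{\cosh\eta}2W_{10},\nonumber\\
\langle\sigma^z_1\sigma^z_3\rangle&=2\coth2\eta\,\omega_{00}+W_{10}+\frac{\tanh\eta}4(\omega_{20}-2\omega_{11})-\frac{\sinh^2\eta}4W_{21},\\
\langle\sigma^x_1\sigma^x_3\rangle&=-\frac{\omega_{00}}{\sinh2\eta}-\frac{\cosh2\eta}2\Bigl[W_{10}+\frac{\tanh\eta}4(\omega_{20}-2\omega_{11})\Bigr]+\frac{\sinh^2\eta}8W_{21}.\nonumber
\end{align}
We specialize to the N\'eel state. With $\zeta=\coth\eta$ and $c_k=\coth(z+k\eta/2)$, define the vectors
\begin{align}
U_a&=B_a'(0)=(c_{n+1}+c_{n-1})(\zeta+c_{n+1}-c_{n-1}),\nonumber\\
R_a&=\tilde B_a(0)=(n-1)c_{n-1}-(n+1)c_{n+1},\\
S_a&=\frac{\sinh^2\eta}4\tilde B_a''(0)=\frac{\sinh^2\eta}2\sum_\pm(n\pm1)(1-c_{n\pm1}^2)(\zeta\pm c_{n\pm1}).\nonumber
\end{align}
The elementary terms of \eqref{omegaN} and \eqref{WN} contribute $-\zeta$, $6\zeta(1-\zeta^2)$, $\zeta(1+\zeta^2)$, $\zeta^2$ and $8\zeta^2(1-\zeta^2)$ to $\omega_{00}$, $\omega_{20}$, $\omega_{11}$, $W_{10}$ and $W_{21}$, respectively. They cancel in three of the four correlators, and we are left with
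\be\label{corr}
\begin{aligned}
\langle\sigma^z_1\sigma^z_2\rangle&=U^TM^{-1}R,&
\langle\sigma^z_1\sigma^z_3\rangle&=U^TM^{-1}(R+\tanh\eta\,U+S),\\
\langle\sigma^x_1\sigma^x_2\rangle&=-\tfrac\Delta2\bigl(1+U^TM^{-1}R\bigr),\quad&
\langle\sigma^x_1\sigma^x_3\rangle&=-\tfrac12U^TM^{-1}\bigl[\cosh2\eta\,(R+\tanh\eta\,U)+S\bigr].
\end{aligned}
\ee
For $\Delta>1$ the limit $N\to\infty$ is understood.

\subsection{Example: N\'eel quench to $\Delta=1/2$ and $\Delta=1/\sqrt2$}

For $p=3$ and $p=4$ the only admissible pair is $(2,0)$, and
\be
M=\frac{6(1-c_1^2)+2(1-c_3^2)}{c_1+c_3}+4c_2+2c_4 .
\ee
For $p=3$ we find $M=8i\sqrt3$, $U=2$, $R=-i\sqrt3$ and $S=5R/8$. For $p=4$ we find $M=8i\sqrt2$, $U=2\sqrt2$ and $R=S=-i(4-2\sqrt2)$. The correlators are listed in Table~\ref{t:1}.

\begin{table}[h]
\begin{center}
\begin{tabular}{c||c|c|c|c}
$\Delta$&$\langle\sigma^z_1\sigma^z_2\rangle$&$\langle\sigma^x_1\sigma^x_2\rangle$&$\langle\sigma^z_1\sigma^z_3\rangle$&$\langle\sigma^x_1\sigma^x_3\rangle$\\
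\hline\hline
$1/2$&$-1/4$&$-3/16$&$3/32$&$9/64$\\
$1/\sqrt2$&$1/\sqrt2-1$&$-1/4$&$3/\sqrt2-2$&$(2-\sqrt2)/4$
\end{tabular}
\caption{Exact correlators in the complete GGE after the N\'eel quench, from Eq.~\eqref{corr}.}\label{t:1}
\end{center}
\end{table}

\subsection{Example: N\'eel quench to $\Delta>1$}

For $N=1$ the only admissible pair is $(1,i\pi/2)$, and
\be
U^TM^{-1}R=-\frac{(\Delta^2-1)(2\Delta^2-1)}{\Delta^2(2\Delta^2+1)} .
\ee
The matrices for $N=2$ and $N=3$ have sizes three and four. Expanding their Schur complements at large $\eta$, we find that the step to $N=2$ adds $-32e^{-4\eta}+400e^{-6\eta}$ and the step to $N=3$ adds $-12e^{-6\eta}$, both up to $O(e^{-8\eta})$. The sum reproduces all four terms of \eqref{series}. This provides an independent check, which reaches the order $\Delta^{-6}$ where the local and the complete GGE begin to differ~\cite{Wouters,Brockmann}.

\section{Summary and Conclusions}

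We have determined short-range correlators in the stationary state after the N\'eel and dimer quenches in the XXZ chain. In contrast to the analytic results of Ref.~[\onlinecite{FE}], ours refer to the complete GGE and do not require large $\Delta$. Within the framework stated in the Introduction, we have established the following.
\begin{enumerate}
\item[(i)] The integral equations for the correlators reduce to the inversion of the explicit matrix \eqref{M}. It has the form of a Gaudin matrix, with one string placed at each admissible zero of $\tau_n$ (Section~\ref{s:elim}).
\item[(ii)] For the N\'eel quench to any $\Delta=\cos(\pi/p)$ with $p\ge3$, the matrix is finite, and $\omega$ and $W$ are the elementary functions \eqref{omegaN}, \eqref{WN} (Section~\ref{s:crit}). The correlators \eqref{corr} are algebraic numbers.
\item[(iii)] For both quenches and every $\Delta>1$, the same formulas converge exponentially to the exact result (Section~\ref{s:gap}). The even part of $\omega$ is elementary (Section~\ref{s:corr}).
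\end{enumerate}

Several questions are left open. We have not treated $\Delta=1$, other roots of unity, or the transversely polarized state of Ref.~[\onlinecite{FE}]. For $\Delta>1$ we have not evaluated the limit $N\to\infty$ in terms of known special functions. Nor have we addressed the relaxation to the GGE itself.

Some ingredients of our method come from earlier work. The functions $Y_n$ of these quenches were related to the fusion hierarchy of a boundary quantum transfer matrix in Ref.~[\onlinecite{PPV}], and the $\nu$-dependent part of \eqref{r} is modelled on adding a pair of rows to such a matrix. The functions $G_\pm$, $g_\pm$ are linearizations of Suzuki's auxiliary functions~\cite{Suzuki}. The closure of the hierarchy at roots of unity is that of Ref.~[\onlinecite{KSS}]. What is new, to our knowledge, is the cancellation of poles by \eqref{lin}, the resulting formulas, and the proof of their convergence.

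\end{document}
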